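\documentclass[12pt]{article}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\def\Sz{S^{\rm z}}

\begin{document}
\title{The rapidly decaying conserved quantities\\ of non-integrable Heisenberg chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A non-integrable spin chain is expected to conserve only energy and spin. For many chains this has been proved for strictly local quantities. We prove it for quantities with exponential tails whose decay rate exceeds a threshold. The result covers the Heisenberg chain of any spin $S\geq1$, the bilinear-biquadratic chain throughout the Haldane phase, and the $J_1$--$J_2$ chain. For quantities that commute with the magnetization it also covers anisotropic chains, and near the XX chain the threshold tends to zero.
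\end{abstract}

\section{Introduction}
A conserved quantity of a spin chain can be examined by letting it act on states with a few reversed spins, or magnons. We first determine its action on one magnon, and then show that this fixes its action on any number of them. The second step applies to many chains, so we state it in general and also explain the reasoning behind it.

Integrable chains have infinitely many local conserved quantities, that is, sums over translations of an operator of finite range. They also have \emph{quasi-local} ones, which contain terms of every range with exponentially decreasing norms. These carry the ballistic spin current of the XXZ chain \cite{Prosen} and are needed in its generalized Gibbs ensemble \cite{GGE}; see \cite{review} for a review. To justify the ordinary Gibbs ensemble for a non-integrable chain, one would therefore like to exclude both kinds.

For local quantities much is known. Shiraishi excluded them for the XYZ chain in a field \cite{Sh19} and for the Heisenberg chain with next-nearest-neighbor coupling \cite{Sh24}. The spin-1 bilinear-biquadratic chain was treated by Park and Lee \cite{PL} and by Hokkyo, Yamaguchi and Chiba \cite{HYC}. General criteria, covering arbitrary spin, are given in \cite{Hokkyo,dichotomy}, and further spin-1 chains are treated in \cite{SW}. De Roeck, Hannani and Mehta deduced that almost every finite-range spin-$\frac12$ chain has no non-trivial local conserved quantity \cite{DHM}.

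The proofs for specific chains start from the terms of greatest range, and a quasi-local quantity has no such terms. The extension to quasi-local quantities is posed as an open question in \cite{DHM}. Shiraishi and Tasaki make some observations on it in two and more dimensions \cite{ST}. For chains it has been studied numerically \cite{slow}, and it has even been conjectured that some non-integrable chains have an additional conservation law, possibly quasi-local \cite{Fagotti}. We know of no earlier theorem that excludes exponential tails, of any rate, for the chains considered here. We prove such a theorem for all rates above a threshold. The question remains open below the threshold.

Our proof uses several older ideas. That higher charges forbid diffractive scattering is familiar from field theory \cite{Parke}. The failure of the coordinate Bethe ansatz for three magnons has been analyzed in \cite{CFR,Bibikov}. Large complex momenta were used by Thomas to exclude eigenvalues of periodic Schr\"odinger operators \cite{Thomas}, and positive commutators with exponential weights are a standard way to exclude bound states \cite{FH}. The main new ingredient is an estimate of this kind that is uniform in the number of magnons.

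\section{The Hamiltonians and their conserved quantities}
We place a spin $S$ on each site $j\in\Z$ and consider three families of Hamiltonians. The first is the XXZ chain of spin $S\geq1$ with single-ion anisotropy,
\be H_{\rm A}=\sum_j\Big(\frac{S^+_jS^-_{j+1}+S^-_jS^+_{j+1}}{2S}+V\,\Sz_j\Sz_{j+1}+\frac U2\,(\Sz_j)^2\Big),\ee
with any real $U$ and $V$. The Heisenberg chain has $V=1/S$ and $U=0$. The second is the spin-1 chain
\be H_{\rm B}=\sum_j\Big(\mathbf S_j\cdot\mathbf S_{j+1}+\sigma\,(\mathbf S_j\cdot\mathbf S_{j+1})^2\Big),\qquad -1<\sigma<1 .\ee
This range is the Haldane phase. It contains the AKLT chain at $\sigma=1/3$, and its two end points are integrable. The third is the spin-$\frac12$ chain
\be H_{\rm C}=\sum_j\Big(\big(S^+_jS^-_{j+1}+J\,S^+_jS^-_{j+2}+{\rm h.c.}\big)+V_1\,\Sz_j\Sz_{j+1}+V_2\,\Sz_j\Sz_{j+2}\Big),\ee
with real couplings and $(J,V_2)\neq(0,0)$. The isotropic $J_1$--$J_2$ chain has $V_1=2$ and $V_2=2J$. The limit $J=V_1=V_2=0$ is the XX chain $H_{\rm XX}$. The overall sign of a Hamiltonian plays no role.

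A \emph{quantity of rate} $\mu>0$ is a translation-invariant formal sum
\be Q=\sum_{j\in\Z}\sum_{r\geq1}Q_{j,r},\qquad \|Q_{j,r}\|\leq C\,e^{-\mu r},\label{rate}\ee
where $Q_{j,r}$ acts on the \emph{window} $\{j+1,\dots,j+r\}$ and $C$ is any constant. We identify two quantities if they have the same commutator with every local operator $A$. We call $Q$ \emph{conserved} if
\be [Q,[H,A]]=[H,[Q,A]]\qquad\text{for every local }A.\label{conserved}\ee
This holds in particular if, on every large ring, the terms that fit on the ring add up to an operator commuting with the Hamiltonian. The Hermitian and anti-Hermitian parts of a conserved quantity are conserved separately.

Quasi-locality is often defined with the normalized Hilbert--Schmidt norm \cite{review}. A rate $\xi$ in that norm implies the rate $\xi-\frac12\log(2S+1)$ in (\ref{rate}). Our results therefore hold for that definition too, with a shifted threshold.

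\section{The magnon representation}
Let $n_j=S-\Sz_j$ be the number of magnons on site $j$, and let $M=\sum_jn_j$. The state $\Omega$ without magnons is the vacuum. We call $Q$ \emph{neutral} if it is invariant under rotations about the z-axis. By averaging over these rotations and subtracting constants, we may then assume that every term of $Q$ conserves the magnon number and annihilates $\Omega$. We make the same choice for $H$.

Now $Q$ acts on functions of the $n$-magnon configurations $\eta=(x_1\leq\dots\leq x_n)$, which label an orthonormal basis. At most $nr$ windows of length $r$ meet a given configuration. Each contributes at most $r^n$ entries to the corresponding row or column of the matrix $Q(\eta,\eta')$. The rows and columns are therefore uniformly summable, and windows of length at least $g$ contribute $O(e^{-\mu g/2})$ to these sums. Applying (\ref{conserved}) to $\Omega$ gives $QH=HQ$ for every $n$. If all the matrices vanish, then $[Q,A]$ vanishes in the vacuum representation, which is faithful, and so $Q=0$.

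On a single magnon $Q$ multiplies $e^{ikx}$ by an analytic periodic function $q(k)$, its \emph{one-magnon eigenvalue}. After adding a multiple of $M$ to $H$, the one-magnon energy is
\be \eps(k)=2\cos k+2J\cos 2k,\ee
where $J=0$ for $H_{\rm A}$ and $H_{\rm B}$.

We will use the following \emph{cluster property}. Let $\Psi$ be bounded. Suppose that for $x_n-x_{n-1}\geq2$ it is a finite sum of products $\Phi(x_1,\dots,x_{n-1})\,e^{ikx_n}$, with $\Phi$ bounded and $k$ real. Then at $x_n-x_{n-1}=g$,
\be Q\Psi=\sum\big(Q\Phi+q(k)\,\Phi\big)\,e^{ikx_n}+O(e^{-\mu g/2}).\label{cluster}\ee
Indeed, windows shorter than $g$ contribute equally to both sides. The same holds when the leftmost magnon is the distant one.

\section{Definitions and main result}
The following notions apply to any translation-invariant Hermitian $H$ whose terms conserve $M$, annihilate $\Omega$, and act on at most $\ell+1$ consecutive sites. We call such an $H$ \emph{admissible}.
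\begin{itemize}
\item The \emph{front} of a configuration is the site $x_n$. Its \emph{gap} is $x_n-x_{n-1}$, and its \emph{diameter} is $x_n-x_1$.
\item $\mathcal K_n$ is the space of square-summable functions on the $n$-magnon configurations with front at $0$.
\item $H_s$ is the part of $H$ that moves the front by $s$ sites, followed by the translation that returns the front to $0$. It acts on $\mathcal K_n$, it vanishes for $|s|>\ell$, and $H_s^\dagger=H_{-s}$.
\item The Hamiltonian at \emph{complex total momentum} is $H(\zeta)=\sum_s\zeta^sH_s$. Real momenta correspond to $|\zeta|=1$.
\item A \emph{bound state at} $\zeta$ is an eigenvector of $H(\zeta)$ in $\mathcal K_n$ for some $n\geq2$. Its eigenvalue may be any complex number.
\item Suppose that $H=\sum_jh_j$ up to diagonal terms, where $h_j$ acts on the sites $j,\dots,j+R$. Apply $h_0$ to the state with $m$ magnons on site $0$ and none elsewhere. Let $t_{mi}$ be the norm of the component of the result that has $i$ magnons on site $R$. The \emph{front condition} is
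\be t_{11}>0,\qquad\text{and}\qquad t_{mm}<t_{11},\quad \sum_{i=1}^{m-1}t_{mi}>0\quad\text{for }2\leq m\leq2S.\label{front}\ee
\end{itemize}
The front condition says that a lone magnon hops faster than a pile of magnons, and that every pile can shed magnons. All three families satisfy it, as we check in appendix~\ref{amplitudes}.

\begin{theorem}
Let $H$ be $H_{\rm A}$, $H_{\rm B}$ or $H_{\rm C}$. There is a finite $\mu_0$, depending only on $H$, with the following properties.
\begin{enumerate}
\item[(i)] Every neutral conserved quantity of rate $\mu>\mu_0$ is a linear combination of $H$ and $\sum_j\Sz_j$.
\item[(ii)] For $H_{\rm C}$ one can take $\mu_0\to0$ as $(J,V_1,V_2)\to(0,0,0)$.
\item[(iii)] If $H$ is isotropic, every conserved quantity of rate $\mu>\mu_0$ is a linear combination of $H$ and the three components of the total spin.
\end{enumerate}
\end{theorem}

Some comments may be useful. The threshold does not depend on the constant $C$ in (\ref{rate}), so the terms of $Q$ up to any finite range are unrestricted. For translation-invariant quantities the theorem thus contains the corresponding strictly local statements. By (ii), any prescribed rate, however small, is excluded in all sufficiently weakly coupled chains $H_{\rm C}$. Adding a magnetic field along the z-axis does not affect (i) or (ii).

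The theorem follows from three propositions. The first two hold at every rate.

\begin{proposition}\label{P1}
For $H_{\rm A}$, $H_{\rm B}$ and $H_{\rm C}$, every neutral conserved quantity of rate $\mu>0$ has $q=\alpha\eps+\beta$, with constants $\alpha$ and $\beta$.
\end{proposition}

\begin{proposition}\label{P2}
Suppose that an admissible $H$ has a non-zero neutral conserved quantity of rate $\mu$ with $q=0$. Then there is an $n\geq2$ such that $H$ has an $n$-magnon bound state at every $\zeta$ in the annulus $e^{-\mu}<|\zeta|<e^{\mu}$, outside a set without accumulation points in the annulus.
\end{proposition}

\begin{proposition}\label{P3}
{\rm(a)} If an admissible $H$ satisfies the front condition, there is an $N_0$ such that it has no bound state at any $\zeta$ with $|\zeta|\geq N_0$.

{\rm(b)} Let $S=\frac12$. For every $N>1$ and every $\ell$ there is a $\lambda>0$ with the following property. If $H'$ is admissible and its terms have norm at most $\lambda$, then $H_{\rm XX}+H'$ has no bound state at any $\zeta$ with $|\zeta|=N$.
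\end{proposition}

\section{Origin of the result}
This section gives the motivation for the proof. Nothing later depends on it.

The obvious approach is to make the proofs for local quantities quantitative, by bounding the terms of range $r$ by longer terms. However, the Hamiltonian acts at about $r$ places inside such a term. Each step then costs a power of $r$, and one can only hope to exclude tails that decay like a power of $1/r!$.

Ordering by magnon number suggests another approach. Diffractive collisions should force $q$ to be trivial, and we can then subtract multiples of $H$ and $M$ to make it zero. If the remainder first appears at $n$ magnons, it acts only when all $n$ are close together. It must therefore count bound states.

These chains do have bound states, but the decay of $Q$ lets us continue to complex momentum. Take two magnons in the spin-$\frac12$ XXZ chain with Ising coupling $V_1$. As a function of the gap $g$, the bound state at $\zeta$ is
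\be \psi(g)=\Big(\frac{1+\zeta}{V_1}\Big)^{g}.\ee
It is no longer square-summable when $|\zeta|>1+|V_1|$, because the factor $\zeta$ pulls the front magnon away. This explains why there is a threshold, and why it vanishes with the interaction.

For $n$ magnons the norm of $H$ grows like $n$, so a direct estimate would require $|\zeta|$ of order $n$. We avoid this by estimating only commutators. In these, the terms far behind the front cancel.

\section{Proof}
We first deduce parts (i) and (ii). By proposition~\ref{P1}, the quantity $Q-\alpha H-\beta M$ has $q=0$. If it is non-zero, proposition~\ref{P2} gives a bound state on every circle $|\zeta|=N$ with $1<N<e^\mu$. For $\mu>\log N_0$ this contradicts proposition~\ref{P3}(a), which proves (i). For (ii), given any $\mu>0$, we apply proposition~\ref{P3}(b) with $N=e^{\mu/2}$. Part (iii) is proved in section~\ref{iso}.

We now prove the two general propositions, and then proposition~\ref{P1}.

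\subsection*{Proof of proposition \ref{P2}}
We may take $Q$ Hermitian. Let $n\geq2$ be the smallest magnon number at which it is non-zero. For two $n$-magnon configurations we have
\be Q(\eta,\eta')=\sum_{Z}(-1)^{|Z|}\,Q(\eta^Z,\eta'^Z).\label{incl}\ee
Here $Z$ runs over the sets of sites at which $\eta$ and $\eta'$ have equal non-zero occupation, and $\eta^Z$ is $\eta$ with the sites of $Z$ emptied. The identity holds because the terms with $Z\neq\emptyset$ have fewer magnons and vanish.

Consider a term of $Q$ whose window misses a site occupied in $\eta$ or $\eta'$. If the two occupations of that site differ, the term contributes nothing to the right-hand side of (\ref{incl}). If they are equal, its contributions cancel in pairs. Hence for every $\mu'<\mu$,
\be |Q(\eta,\eta')|\leq C'e^{-\mu'\,{\rm diam}(\eta\cup\eta')}.\label{connected}\ee

For $\eta$ and $\eta'$ with front at $0$ define the matrix
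\be Q(\zeta)_{\eta\eta'}=\sum_{y\in\Z}Q(\eta,\eta'+y)\,\zeta^{-y}.\ee
The same formula applied to $H$ gives $H(\zeta)$, so the two commute. The diameter of $\eta\cup(\eta'+y)$ is at least $|y|$, and at least the diameter of either configuration. By (\ref{connected}), $Q(\zeta)$ is therefore an analytic family of Hilbert--Schmidt operators on $\mathcal K_n$ in the annulus.

On the unit circle $Q(\zeta)$ is Hermitian and not identically zero. So the analytic function ${\rm Tr}\,Q(\zeta)^2$ has only isolated zeros. By Lidskii's theorem \cite{Simon}, the trace of a trace-class operator is the sum of its eigenvalues. Away from those zeros $Q(\zeta)$ thus has a non-zero eigenvalue. The eigenspace is finite-dimensional and invariant under $H(\zeta)$, so it contains a bound state.\hfill$\Box$

\subsection*{Proof of proposition \ref{P3}}
Fix $n\geq2$, and let $\Pi$ be the projection in $\mathcal K_n$ on the configurations with gap at most $2\ell$. Given positive numbers $w_1=1,w_2,\dots,w_{2S}$, let $w$ be the operator that multiplies by $w_m$ when the front site holds $m$ magnons.

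\begin{lemma}\label{L1}
Let $H$ and $H'$ be admissible. Put $B=w^{\pm1}H_sw^{\mp1}$ and $B'=w^{\pm1}H'_{s'}w^{\mp1}$, with independent signs. If $s=s'=0$, assume that $H=H'$. Then $[B,B']=\Pi[B,B']\Pi$. The norm of $[B,B']$ is at most the product of the norms of the terms of $H$ and $H'$, times a constant depending only on $\ell$, $S$ and $w$.
\end{lemma}

\begin{proof}
When the gap exceeds $\ell$, no term acts on both the front magnon and another one, and $w$ has no effect. There $H_s$ for $s\neq0$ is a constant times a translation of the other $n-1$ magnons. Likewise $H_0$ is a constant plus the Hamiltonian of those magnons. These operators commute. One application lowers the gap by at most $\ell$, so $[B,B'](1-\Pi)=0$. The adjoints of $B$ and $B'$ have the same form, which gives $(1-\Pi)[B,B']=0$.

Only the terms that contain the front site contribute to $H_s$ for $s\neq0$, and only these terms are changed by $w$. There are at most $\ell+1$ of them. They commute with every term that lies more than $\ell$ sites behind the front. When $s=s'=0$, the remaining contribution is $[H_0,H_0]=0$. Each column of $[B,B']$ is thus a sum of a bounded number of products of two local terms. By taking adjoints, so is each row. Bounding the row and column sums bounds the norm.
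\end{proof}

\begin{lemma}\label{L2}
Let $T$ be an isometry with $T^{\dagger m}\to0$ strongly, and put $P=1-TT^\dagger$. Let $\Pi$ be a projection with $\|\Pi T^m\|\leq c\,\theta^m$ for all $m\geq0$. Let $K\geq1$ satisfy $K^2\theta<1$. There is a $\delta>0$, depending only on $c$, $\theta$ and $K$, such that a bounded operator $Y$ is injective whenever
\begin{gather}
\|Pu\|\leq K\|Yu\|+\delta\|\Pi u\|\quad\text{for all }u,\label{H1}\\
[Y,T^\dagger]=PBP+\Gamma\Pi\quad\text{with}\quad\|B\|\leq K,\quad\|\Gamma\|\leq\delta.\label{H2}
\end{gather}
\end{lemma}

\begin{proof}
Let $Yu=0$. Put $u_m=T^{\dagger m}u$, $p_m=\|Pu_m\|$ and $p_{-1}=0$. Since $T^\dagger P=0$, induction on (\ref{H2}) gives, for $m\geq1$,
\[ Yu_m=PBPu_{m-1}+\sum_{j<m}T^{\dagger(m-1-j)}\,\Gamma\Pi u_j .\]
Inserting this in (\ref{H1}) we find, for $m\geq0$,
\be p_m\leq K^2p_{m-1}+K\delta\sum_{j\leq m}\|\Pi u_j\|.\label{recursion}\ee
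Because $T^{\dagger m}\to0$, we have the telescoping sum $u_j=\sum_{l\geq0}T^lPu_{j+l}$. Choose $\rho$ with $\theta<\rho<K^{-2}$, and put $p_*=\sup_m\rho^mp_m\leq\|u\|$. Then
\[ \|\Pi u_j\|\leq c\sum_l\theta^lp_{j+l}\leq\frac{c\,p_*\,\rho^{-j}}{1-\theta/\rho}.\]
Multiplying (\ref{recursion}) by $\rho^m$ gives
\[ p_*\leq\Big(K^2\rho+\frac{K\delta c}{(1-\rho)(1-\theta/\rho)}\Big)\,p_* .\]
For small $\delta$ the bracket is less than one. Then all $p_m$ vanish, and the telescoping sum gives $u=0$.
\end{proof}

\paragraph{Part (a).}
Define the weights recursively by $w_1=1$ and
\be (t_{11}^2-t_{mm}^2)\,w_m^2=\sum_{i=1}^{m-1}t_{mi}^2\,w_i^2 .\label{weights}\ee
They are positive by the front condition. Put $T=wH_Rw^{-1}/t_{11}$. We check the three properties of $T$ required in lemma~\ref{L2}.

Every configuration has at most one predecessor under $T$. It is found by collecting all magnons of the last $R+1$ sites on the first of those sites. Distinct basis vectors therefore have images with disjoint supports, under $T$ and under all its powers. These images have norm one by (\ref{weights}), so $T$ is an isometry.

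The predecessor has a smaller diameter, unless all $n$ magnons share one site. In that case $T^\dagger$ multiplies the configuration by a number of modulus $t_{nn}/t_{11}<1$. Hence $T^{\dagger m}\to0$ on basis vectors, and therefore strongly.

The squared moduli of the entries of $T$ are the transition probabilities of a Markov chain. By the disjointness of supports, $\|\Pi T^m\|^2$ is the supremum, over starting configurations, of the probability that the gap is at most $2\ell$ after $m$ steps. The occupation of the front never increases, and it remains at a value $i\geq2$ with probability $t_{ii}^2/t_{11}^2<1$. Once it equals one, the gap grows by $R$ at every step. Thus $\|\Pi T^m\|\leq c\,\theta^m$, with $\theta<1$ and $c$ independent of $n$.

For any complex $E$ and $|\zeta|\geq1$ put
\be Y=\frac{wH(\zeta)w^{-1}-E}{t_{11}\,\zeta^R}=T+\frac1{t_{11}}\sum_{s<R}\zeta^{s-R}\,wH_sw^{-1}-\frac{E}{t_{11}\zeta^R}.\ee
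The constant $E$ drops out of all commutators. By lemma~\ref{L1},
\be [Y^\dagger,Y]=P+\Pi\Gamma_1\Pi,\qquad[Y,T^\dagger]=-P+\Gamma_2\Pi,\qquad\|\Gamma_i\|\leq C/|\zeta|,\ee
with $C$ independent of $n$ and $E$. Since
\be \|Yu\|^2=\|Y^\dagger u\|^2+\langle u,[Y^\dagger,Y]u\rangle,\label{hypo}\ee
we obtain $\|Pu\|^2\leq\|Yu\|^2+C|\zeta|^{-1}\|\Pi u\|^2$. Lemma~\ref{L2} thus applies with $K=1$ once $|\zeta|$ exceeds a bound that is independent of $n$ and $E$.\hfill$\Box$

\paragraph{Part (b).}
Take $w=1$, and let $T$ move the front magnon one site to the right. This is an isometry with $T^{\dagger m}\to0$, and $P$ is the projection on gap one. Since $\Pi T^m=0$ for $m\geq2\ell$, we may take any $\theta\in(0,1)$, with $c=\theta^{-2\ell}$.

Put $Y=H(\zeta)-E$, and first let $H'=0$. Then $Y=\zeta T+\zeta^{-1}T^\dagger+H_0-E$, where $H_0$ moves the other magnons. The commutator $X=[H_0,T]$ vanishes unless the gap is one, in which case it moves the last two magnons together to the right. Thus $X=PXP$ and $\|X\|\leq1$. For $|\zeta|=N$,
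\begin{gather*}
[Y^\dagger,Y]=(N^2-N^{-2})P+(\zeta-\bar\zeta^{-1})X+(\bar\zeta-\zeta^{-1})X^\dagger\geq\gamma P,\\
[Y,T^\dagger]=-\zeta P-X^\dagger,
\end{gather*}
where $\gamma=(N-N^{-1})(N+N^{-1}-2)>0$.

Now include $H'$. In $[Y^\dagger,Y]$ the contributions with $s=s'=0$ cancel, because the full $H_0$ is Hermitian. By lemma~\ref{L1}, both commutators therefore change by an operator $\Pi\Gamma\Pi$ of norm $O(\lambda)$, uniformly in $n$. Choose $K=\max(\gamma^{-1/2},N+1)$, then $\theta<K^{-2}$, and finally $\lambda$ small. By (\ref{hypo}) the hypotheses of lemma~\ref{L2} hold.\hfill$\Box$

\subsection*{Proof of proposition \ref{P1} for $J=0$}
We may take $Q$ Hermitian, so that $q$ is real. For $H_{\rm C}$ we use the coordinates $x_i-i$ in place of $x_i$, so that adjacent magnons count as sharing a site. With up to three magnons, all three families then have the following form. In terms of the occupations of two neighboring sites, the non-zero amplitudes are
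\be 10\leftrightarrow01:\ 1,\qquad 20\leftrightarrow11:\ \tau,\qquad 20\leftrightarrow02:\ \sigma,\qquad 21\leftrightarrow12:\ b,\qquad 30\leftrightarrow21:\ a,\label{moves}\ee
and their mirror images. The diagonal energy is a sum over the maximal runs of occupied sites. The runs $1$, $2$, $11$, $21$ (or $12$), $111$ and $3$ contribute $0$, $U$, $V$, $U+v$, $2V$ and $W$ respectively. The values are listed in table~\ref{table}. In all cases $\tau\neq0$ and $|\sigma|<1$.

We assume that $q$ is not of the form $\alpha\eps+\beta$. We will show that the Bethe ansatz is then exact for three magnons, and finally that it is not.

\paragraph{Two magnons.}
For $z=e^{ik}$ and $z'=e^{ik'}$ put
\be\begin{gathered}
G=(z+z')(1+zz')-Uzz'-\sigma(1+z^2z'^2),\qquad F=\frac{\tau^2(1+zz')}{G}+\frac{V}{1+zz'},\\
f(z,z')=1-zF,\qquad \omega(z,z')=\frac{\tau(1+zz')(z'-z)}{G}.
\end{gathered}\label{twobody}\ee
We call the pair \emph{generic} if $z\neq z'$, $zz'\neq-1$ and $G\neq0$. Define
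\be \Psi(x,y)=f(z,z')\,z^xz'^y-f(z',z)\,z'^xz^y\quad(x<y),\qquad\Psi(x,x)=\omega(z,z')\,(zz')^x.\ee
This solves $H\Psi=E\Psi$ with $E=\eps(k)+\eps(k')$. Indeed $\Psi(0,1)=z'-z$, and the equations at gaps $0$ and $1$ reduce to
\be\begin{gathered}
G\,\omega=\tau(1+zz')(z'-z),\\
\tau(1+zz')\,\omega+V(z'-z)=(1+zz')\big(f(z,z')-f(z',z)\big).
\end{gathered}\label{contact}\ee

The function $\psi=(Q-q(k)-q(k'))\Psi$ solves the same equation at the same total momentum. By (\ref{cluster}) it tends to zero at large gaps. For $x<y$ it is a combination of the two plane waves, so it vanishes there. The equation at gap $1$ then gives $\tau(1+zz')\psi(0,0)=0$. Hence
\be Q\Psi=\big(q(k)+q(k')\big)\Psi.\label{Qtwo}\ee

\paragraph{Three magnons.}
Let $z=(z_1,z_2,z_3)$ have generic pairs, and write $f_{ij}=f(z_i,z_j)$ and $\omega_{ij}=\omega(z_i,z_j)$. For all integer arguments define
\be\begin{aligned}
\Phi(x_1,x_2,x_3)&=\sum_{(ijl)\in S_3}{\rm sgn}(ijl)\,f_{ij}f_{il}f_{jl}\,z_i^{x_1}z_j^{x_2}z_l^{x_3},\\
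\Phi_{\rm L}(x,y)&=\sum_{(ijl)\ {\rm cyclic}}\omega_{ij}f_{il}f_{jl}\,(z_iz_j)^xz_l^y,\\
\Phi_{\rm R}(x,y)&=\sum_{(ijl)\ {\rm cyclic}}\omega_{ij}f_{li}f_{lj}\,z_l^x(z_iz_j)^y .
\end{aligned}\ee
Let $\Psi_z$ equal $\Phi$ when the three positions are distinct. For $x<y$ put $\Psi_z(x,x,y)=\Phi_{\rm L}(x,y)$ and $\Psi_z(x,y,y)=\Phi_{\rm R}(x,y)$. Put $\Psi_z(x,x,x)=0$ if such configurations exist. We write $p$, $E$ and $q_z$ for the sums of the $k_i$, the $\eps(k_i)$ and the $q(k_i)$. We work at fixed total momentum $p$, and take all sums and supports modulo translations.

Where $x_2<x_3$, the function $\Psi_z$ is a sum of two-magnon solutions times plane waves, and likewise where $x_1<x_2$. So the eigenvalue equation holds whenever one of the two distances is at least $2$. At $(0,1,2)$ it differs from the free equation for $\Phi$ by the second relation (\ref{contact}) for each adjacent pair, so it holds there too. The \emph{defect}
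\be d_z=(H-E)\Psi_z\ee
is thus supported on configurations of diameter at most one. These span a space of dimension at most three.

By (\ref{cluster}) and (\ref{Qtwo}), the function $(Q-q_z)\Psi_z$ decays exponentially in the larger of the two distances, so it lies in $\ell^1$. Applying $H-E$ gives
\be Qd_z-q_zd_z\in(H-E)\ell^1.\ee
Now $Q$ acts on the quotient vector space $\ell^1/(H-E)\ell^1$. The class of $d_z$ is either zero or an eigenvector with eigenvalue $q_z$. At fixed $p$ and $E$, non-zero classes can therefore occur for at most three values of $q_z$.

The functions $1$, $\eps'$ and $q'$ are linearly independent. Otherwise $q'=\alpha\eps'+{\rm const}$, and the constant vanishes by periodicity. So there is a non-empty open set $\mathcal O$ of generic $z$ on which $(p,E,q_z)$ are coordinates. On each curve of constant $p$ and $E$ in $\mathcal O$, the class of $d_z$ vanishes at all but three points. It then vanishes at all points, because $d_z$ varies continuously in a finite-dimensional space. Thus
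\be d_z\in(H-E)\ell^1\qquad\text{for all }z\in\mathcal O.\label{summable}\ee

\paragraph{The correction has finite support.}
Fix a point of $\mathcal O$, and vary $z$ at constant $z_1$ and $z_2z_3$. Then $E$ runs through an interval $I$, and $z_2+z_3$ is an affine function of $E$. Multiply $\Psi_z$ by
\[ (z_3-z_2)^{-1}\prod_{i<j}(1+z_iz_j)\,G(z_i,z_j).\]
At each configuration the result is a symmetric Laurent polynomial in $z_2$ and $z_3$, and hence a polynomial in $E$. Call it $\Psi_E$. Its defect is a finite sum $\sum_jE^jd_j$, with each $d_j$ of finite support.

Put $\varphi=\sum_jH^jd_j$. Since $E^j-H^j$ is divisible by $H-E$, there is a finitely supported $\chi_E$, polynomial in $E$, such that
\be (H-E)(\Psi_E-\chi_E)=\varphi.\ee
The vector $\varphi$ has finite support and does not depend on $E$. We claim that it is zero.

For $E\in I$, (\ref{summable}) gives $\varphi=(H-E)\psi_E$ with $\psi_E\in\ell^1$. Since $\Psi_E$ is bounded,
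\be \langle\varphi,\psi_E\rangle=\langle\Psi_E-\chi_E,(H-E)\psi_E\rangle=\langle\Psi_E-\chi_E,\varphi\rangle,\label{poly}\ee
and this is a polynomial in $E\in I$. On the other hand, the spectral theorem gives
\[ \lim_{\epsilon\downarrow0}\,\langle\varphi,(H-E-i\epsilon)^{-1}\varphi\rangle=\langle\psi_E,(H-E)\psi_E\rangle=\langle\varphi,\psi_E\rangle,\]
and the same limit holds for any non-tangential approach. By the Luzin--Privalov theorem \cite{Koosis}, a function holomorphic in the upper half-plane vanishes if it has non-tangential limit zero on a set of positive measure. So $\langle\varphi,(H-E)^{-1}\varphi\rangle$ equals the polynomial (\ref{poly}) throughout the upper half-plane. It behaves as $-\|\varphi\|^2/E$ at infinity, which forces $\varphi=0$.

For every $z\in\mathcal O$ we thus have $d_z=(H-E)\chi$ with $\chi$ of finite support.

\paragraph{The correction is confined to one site.}
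Among the configurations in the support of $\chi$, choose $\eta$ with the largest \emph{height} $2x_3-x_1-x_2$. Suppose that $\eta$ has positive diameter. Moving its last magnon one site to the right gives a configuration $\eta^+$ of diameter at least $2$, where $d_z$ vanishes.

By (\ref{moves}), the equation at $\eta^+$ involves $\eta$ with amplitude $1$ or $\tau$. All other configurations in this equation have greater height than $\eta$, with one exception. If $x_1=x_2$, that pair can hop to the right, which gives a translate of $\eta$ with amplitude $\sigma$. The total coefficient of $\chi(\eta)$ is thus $1$, $\tau$ or $1+\sigma e^{ip}$, and is never zero. This is a contradiction. Hence $\chi$ is supported on the configurations $(x,x,x)$.

\paragraph{The Bethe ansatz fails.}
We have shown that $\Psi_z$ becomes an exact solution for a suitable value $\Psi_0$ at $(0,0,0)$. The equation at that configuration is
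\[ (E-W)\Psi_0=a\big(\Phi_{\rm R}(-1,0)+\Phi_{\rm L}(0,1)\big).\]
For spin $1$ this configuration is absent and $a=0$. The equation at $(0,0,1)$ is
\[ (E-U-v)\Phi_{\rm L}(0,1)=\tau\Phi(-1,0,1)+\sigma\Phi_{\rm L}(-1,1)+\Phi_{\rm L}(0,2)+b\,\Phi_{\rm R}(0,1)+a\Psi_0 .\]
The first relation (\ref{contact}) gives the identity
\begin{align*}
(E-U)\Phi_{\rm L}(0,1)={}&\tau\big(\Phi(-1,0,1)+\Phi(0,1,1)\big)+\sigma\big(\Phi_{\rm L}(-1,1)+\Phi_{\rm L}(1,1)\big)\\
&+\Phi_{\rm L}(0,2)+\Phi_{\rm L}(0,0).
\end{align*}
We subtract the two and eliminate $\Psi_0$. It follows that the rational function
\be\begin{split}
\mathcal D(z)={}&a^2\,\frac{\Phi_{\rm R}(-1,0)+\Phi_{\rm L}(0,1)}{E-W}+v\,\Phi_{\rm L}(0,1)+b\,\Phi_{\rm R}(0,1)\\
&-\tau\,\Phi(0,1,1)-\sigma\,\Phi_{\rm L}(1,1)-\Phi_{\rm L}(0,0)
\end{split}\label{D}\ee
vanishes on an open subset of the torus, and hence identically. In appendix~\ref{defect} we show that $\mathcal D\not\equiv0$ for all three families. This contradiction proves the proposition for $J=0$.\hfill$\Box$

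\subsection*{Proof of proposition \ref{P1} for $J\neq0$}
Here two magnons suffice. Again take $q$ real, and write $\Psi=e^{ip(x_1+x_2)/2}\psi(g)$ with $g=x_2-x_1\geq1$. Put $c_1=2\cos(p/2)$ and $c_2=2J\cos p$. We take $p$ near $\pi$, so that $c_2\neq0$. For $g\geq3$ the eigenvalue equation is
\be E\psi(g)=c_1\big(\psi(g+1)+\psi(g-1)\big)+c_2\big(\psi(g+2)+\psi(g-2)\big).\label{free}\ee
Extend $\psi$ to $g\leq0$ by this recursion. The equations at $g=2$ and $g=1$ become
\be V_2\psi(2)=c_2\psi(0),\qquad(V_1+c_2)\psi(1)=c_1\psi(0)+c_2\psi(-1).\label{bc}\ee

The momenta $p/2\pm s$ give the solutions $e^{\pm isg}$ of (\ref{free}). We call their combinations \emph{pure}. They satisfy $\psi(g+1)+\psi(g-1)=2y\psi(g)$ with $y=\cos s$. By (\ref{bc}), a non-zero pure eigenfunction exists only if
\be 2V_2\,y\,(c_1+2c_2y)=(c_2+V_2)(V_1+2c_2).\ee
Setting $y=0$ shows that this is not an identity, so it fails for generic $(p,y)$.

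The value $\tilde y=-y-c_1/(2c_2)$ has the same energy as $y$. For $(p,y)$ near $(\pi,0)$ it equals $\cos\tilde s$ with $\tilde s$ real. The two conditions (\ref{bc}) leave a non-zero eigenfunction $\psi_y+\psi_{\tilde y}$. For generic $(p,y)$ both of its pure parts are non-zero. Let $q_y=q(p/2+s)+q(p/2-s)$. By (\ref{cluster}), the operator $Q-q_{\tilde y}$ maps this eigenfunction to $(q_y-q_{\tilde y})\psi_y$ plus a decaying function. The decaying part solves (\ref{free}), whose four roots are distinct and unimodular, so it is zero. As there is no pure eigenfunction, $q_y=q_{\tilde y}$. By continuity this holds for all $(p,y)$ near $(\pi,0)$.

It remains to solve this functional equation. The point $(k_1,k_2)=(0,\pi)$ satisfies $\eps'(k_1)=\eps'(k_2)$, and there
\be \eps''(k_1)^2-\eps''(k_2)^2=64J\neq0.\label{curv}\ee
So $\eps'(k_1)=\eps'(k_2)$ defines an analytic curve through this point. Take a nearby arc of the curve on which both $\eps''(k_i)$ are non-zero. At a point of the arc consider
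\[ \mathcal E(u)=\eps(k_1+u)+\eps(k_2-u),\qquad\mathcal Q(u)=q(k_1+u)+q(k_2-u).\]
The function $\mathcal E$ has a non-degenerate critical point at $u=0$, and $\mathcal Q$ takes equal values where $\mathcal E$ does. Hence $\mathcal Q$ is locally an analytic function of $\mathcal E$. At $u=0$ this gives
\[ \mathcal Q'=0,\qquad\mathcal Q'''\mathcal E''=\mathcal Q''\mathcal E'''.\]
The first relation says that $q'=\phi(\eps')$, with the same analytic function $\phi$ near $k_1$ and near $k_2$. Differentiating, we find at $u=0$
\[ \mathcal Q''=\phi'\mathcal E'',\qquad\mathcal Q'''=\phi'\mathcal E'''+\phi''\,\big(\eps''(k_1)^2-\eps''(k_2)^2\big).\]
The second relation and (\ref{curv}) now give $\phi''=0$. So $q'=\alpha\eps'+{\rm const}$ on an interval, and by analyticity everywhere. The constant vanishes by periodicity.\hfill$\Box$

\section{Isotropic chains}\label{iso}
When $H$ is isotropic we can drop the assumption that $Q$ is neutral. The rotation group SO$(3)$ acts on the conserved quantities of rate $\mu$, by rotating each term. Let $Q^{(l)}$ be the projection of $Q$ on spin $l$, obtained by averaging against the character. It is conserved and has the same rate.

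The rotations of $Q^{(l)}$ span a finite-dimensional representation, in which every irreducible component has integer spin $l$. Each component is generated by its vector of weight zero. That vector is neutral, so for $\mu>\mu_0$ it is a combination of $H$ and $\sum_j\Sz_j$, by part (i). Hence $Q^{(l)}$ is a combination of $H$ and the components of the total spin, and it vanishes for $l\geq2$.

For local $A$, the commutator of the rotated $Q$ with $A$ is a continuous function on SO$(3)$. By the Peter--Weyl theorem such a function is determined by its projections. Therefore $Q=Q^{(0)}+Q^{(1)}$, which proves part (iii).\hfill$\Box$

\section{Conclusion}
We have shown that the Heisenberg chains of spin $S\geq1$, the bilinear-biquadratic chain in the Haldane phase and the $J_1$--$J_2$ chain conserve only energy and spin, among all quantities whose exponential tails decay fast enough. The same holds for the neutral quantities of the anisotropic chains. Propositions~\ref{P2} and~\ref{P3} do not use non-integrability. In every chain that satisfies the front condition, including the integrable XXZ chain, a rapidly decaying neutral conserved quantity is fixed by its one-magnon eigenvalue.

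We have not excluded all quasi-local quantities. The threshold can be computed from the proof, but we have not optimized it, and we have shown it to be small only near the XX chain. For smaller rates, propositions~\ref{P1} and~\ref{P2} still restrict the possibilities. Any further neutral conserved quantity requires, for some $n$, an $n$-magnon bound state at all but finitely many real momenta. Ruling out such a band in a given chain would remove the threshold for that chain. Chains without a conserved magnetization, such as the mixed-field Ising chain, are outside our method.

\appendix
\section{The amplitudes}\label{amplitudes}
\begin{table}[ht]
\caption{The amplitudes (\ref{moves}) and the diagonal energies. A dash means that the configuration does not exist. The entry $W$ is also absent for $H_{\rm A}$ with $S=1$.}\label{table}
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cccccccc}
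 &\tau&\sigma&b&a&U&V&v&W\\ \hline
H_{\rm A}&\sqrt{2-1/S}&0&\tau^2&\sqrt{3-3/S}&U&V&2V&3U\\
H_{\rm B}&1-\sigma&\sigma&1&0&2\sigma&1+\sigma&2-\sigma&\text{--}\\
H_{\rm C},\ J=0&1&0&1&1&V_1&V_2&V_2&2V_1+V_2
\end{array}\]
\end{table}

For $H_{\rm A}$ the entries follow from $S^-|m\rangle=\sqrt{(m+1)(2S-m)}\,|m+1\rangle$, where $m$ is the occupation. Here $R=1$ and $t_{m1}^2=m(2S-m+1)/(2S)$, while $t_{mi}=0$ for $i\geq2$. So the front condition holds.

For $H_{\rm B}$, let $\mathcal P$ exchange two neighboring spins, and let $|s\rangle=|02\rangle-|11\rangle+|20\rangle$. Then $\mathbf S_j\cdot\mathbf S_{j+1}=\mathcal P-|s\rangle\langle s|$, and its square is $1+|s\rangle\langle s|$. Up to a constant and a multiple of $M$, the bond term is therefore
\[ h_j=\mathcal P-1+n_j+n_{j+1}-(1-\sigma)|s\rangle\langle s| .\]
This gives the second row. Also $t_{11}=1$, $t_{21}=1-\sigma$ and $t_{22}=|\sigma|$, so the front condition holds exactly when $|\sigma|<1$.

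For $H_{\rm C}$ with $J=0$, every hop that preserves the weak order of the coordinates $x_i-i$ has amplitude one. Original distances $1$ and $2$ cost $V_1$ and $V_2$. This gives the third row. The front condition refers to the original coordinates, where it only asks that $t_{11}>0$. It holds with $R=1$ if $J=0$, and with $R=2$ if $J\neq0$.

\section{The three-magnon defect}\label{defect}
We show that the function $\mathcal D$ of (\ref{D}) is not identically zero. Put $z_1=x$ and $z_2=y$, and let $z_3\to\infty$. By (\ref{twobody}),
\[ f(x,z_3)\to1,\qquad\omega(x,z_3)\to c(x):=\frac{\tau}{1-\sigma x},\qquad f(z_3,x)\to\kappa(x):=1-\tau c(x)-\frac Vx .\]
It follows that
\be\begin{aligned}
\Phi_{\rm L}(0,1)/z_3&\to\omega_{12},\\
\Phi_{\rm R}(0,1)/z_3&\to f_{12}\,y\,c(y)-f_{21}\,x\,c(x),\\
\Phi(0,1,1)/z_3&\to f_{12}\,y\,(1-\kappa(y))-f_{21}\,x\,(1-\kappa(x)),\\
\Phi_{\rm L}(0,0)&\to\omega_{12}-f_{12}\,c(x)\kappa(y)+f_{21}\,c(y)\kappa(x).
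\end{aligned}\label{limits}\ee
Moreover $\Phi_{\rm L}(1,1)=xyz_3\,\Phi_{\rm L}(0,0)$, the value $\Phi_{\rm R}(-1,0)$ stays bounded, and $E/z_3\to1$. Hence
\[ \mathcal D/z_3\to(v-\sigma xy)\,\omega_{12}+f_{12}L(x,y)-f_{21}L(y,x),\]
where
\[ L(x,y)=(b-\tau^2)\,y\,c(y)-\tau V+\sigma xy\,c(x)\kappa(y).\]

Next let $y\to0$. Then $F\to\tau^2/(x-\sigma)+V$ and $\omega_{12}\to-\tau x/(x-\sigma)$. Also $L(x,y)\to-Vc(x)$ and $L(y,x)\to(b-\tau^2)\,x\,c(x)-\tau V$. The limit of $\mathcal D/z_3$ becomes
\[ \frac{\tau x}{(x-\sigma)(1-\sigma x)}\Big[V\tau^2-v(1-\sigma x)+(V^2-\sigma V+\tau^2-b)(x-\sigma)\Big].\]
The coefficient of $x$ in the bracket is
\be \sigma v+V^2-\sigma V+\tau^2-b .\ee
By table~\ref{table} it equals $V^2$ for $H_{\rm A}$, $1+\sigma$ for $H_{\rm B}$, and $V_2^2$ for $H_{\rm C}$. This settles every case except $H_{\rm A}$ with $V=0$. As a check, for $H_{\rm B}$ the whole limit vanishes at the two integrable points $\sigma=\pm1$.

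In the remaining case $V=v=\sigma=0$ and $b=\tau^2$. By (\ref{contact}) we have $f_{ij}-f_{ji}=\tau\omega_{ij}$, so that $b\,\Phi_{\rm R}(0,1)=\tau\,\Phi(0,1,1)$. Only the first and last terms of (\ref{D}) survive. With $c=\tau$ and $\kappa=1-\tau^2$, the limits (\ref{limits}) give
\be \mathcal D\to(a^2-1+\tau^2-\tau^4)\,\omega_{12}=-\frac{\omega_{12}}{S^2},\ee
which is not identically zero.

\begin{thebibliography}{99}
\bibitem{Prosen} T. Prosen, \textit{Phys. Rev. Lett.} \textbf{106} (2011), 217206.
\bibitem{GGE} E. Ilievski, J. De Nardis, B. Wouters, J.-S. Caux, F. H. L. Essler and T. Prosen, \textit{Phys. Rev. Lett.} \textbf{115} (2015), 157201.
\bibitem{review} E. Ilievski, M. Medenjak, T. Prosen and L. Zadnik, \textit{J. Stat. Mech.} (2016), 064008.
\bibitem{Sh19} N. Shiraishi, \textit{EPL} \textbf{128} (2019), 17002.
\bibitem{Sh24} N. Shiraishi, \textit{J. Stat. Phys.} \textbf{191} (2024), 114.
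\bibitem{PL} H. K. Park and S. Lee, arXiv:2410.23286.
\bibitem{HYC} A. Hokkyo, M. Yamaguchi and Y. Chiba, arXiv:2411.04945.
\bibitem{Hokkyo} A. Hokkyo, arXiv:2501.18400.
\bibitem{dichotomy} N. Shiraishi and M. Yamaguchi, arXiv:2504.14315.
\bibitem{SW} S. Sengoku and H. Watanabe, arXiv:2608.17548.
\bibitem{DHM} W. De Roeck, A. Hannani and R. Mehta, arXiv:2612.44921.
\bibitem{ST} N. Shiraishi and H. Tasaki, \textit{Ann. Henri Poincar\'e} (2026), arXiv:2412.18504.
\bibitem{slow} H. Kim, M. C. Ba\~nuls, J. I. Cirac, M. B. Hastings and D. A. Huse, \textit{Phys. Rev. E} \textbf{92} (2015), 012128.
\bibitem{Fagotti} M. Fagotti, arXiv:1408.1950.
\bibitem{Parke} S. Parke, \textit{Nucl. Phys. B} \textbf{174} (1980), 166.
\bibitem{CFR} N. Cramp\'e, L. Frappat and E. Ragoucy, arXiv:1306.6303.
\bibitem{Bibikov} P. N. Bibikov, arXiv:1506.01554 and arXiv:1609.07941.
\bibitem{Thomas} L. E. Thomas, \textit{Commun. Math. Phys.} \textbf{33} (1973), 335.
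\bibitem{FH} R. Froese and I. Herbst, \textit{Commun. Math. Phys.} \textbf{87} (1982), 429.
\bibitem{Simon} B. Simon, \textit{Trace Ideals and Their Applications}, 2nd ed., American Mathematical Society, 2005.
\bibitem{Koosis} P. Koosis, \textit{Introduction to $H_p$ Spaces}, 2nd ed., Cambridge University Press, 1998.
\end{thebibliography}
\end{document}
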